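\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Prolongations of weighted Lie algebroids and\\ a characterisation of reduced higher tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

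\begin{abstract}
Bruce, Grabowska \& Grabowski showed that the linearisation of the reduced $k$-th order tangent bundle of a Lie groupoid is a \emph{weighted Lie algebroid}, isomorphic to a prolongation. We prove the exact converse: a graded bundle carrying a weighted Lie algebroid is such a reduction if and only if it is \emph{non-degenerate}, its \emph{torsion} vanishes and its underlying Lie algebroid is integrable. This follows from a prolongation theorem for torsion-free structures of any degree. We also classify the non-degenerate structures with arbitrary torsion, and show that the structure on the reductions is the only natural one up to a constant factor. The same methods apply to the \emph{higher algebroids} of J\'o\'zwikowski \& Rotkiewicz. We prove Rotkiewicz's conjecture on the canonical map into a Lie higher algebroid, and extend his structure theorem from order two to all orders.
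\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{graded bundle}, in the sense of Grabowski \& Rotkiewicz \cite{GR}, is a manifold with a smooth action of the monoid $(\R,\cdot)$. Equivalently, it is a fibration $F_k\to M$ whose fibre coordinates have weights between $1$ and $k$ and transform by homogeneous polynomials. The model is the higher tangent bundle $\sT^kM$. Higher order mechanics with symmetry leads to the reduced bundles $\rA^k(\cG)=\sT^k\cG/\cG$ of Lie groupoids $\cG$. For $k=1$ the structure inherited by the reduction is that of a Lie algebroid, and one wants to know what replaces it for $k>1$.

One answer was given by Bruce, Grabowska \& Grabowski \cite{BGG}. They attach to $F_k$ a vector bundle $D(F_k)\to F_{k-1}$, its \emph{linearisation}, and say that $F_k$ \emph{carries a weighted Lie algebroid} if $D(F_k)$ has a Lie algebroid structure compatible with the weights. Their Theorem 5.1 states that $\rA^k(\cG)$ canonically carries such a structure, and that
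\begin{equation}\label{eqn:BGG}
D(\rA^k(\cG))\simeq \cT^{\rA(\cG)}\rA^{k-1}(\cG),
\end{equation}
the prolongation of $\rA^{k-1}(\cG)$ with respect to the Lie algebroid of $\cG$. It is known that the groupoid can be dispensed with. For any almost Lie algebroid $A$, the $(k-1)$-jets of admissible curves form a graded bundle $A^k$ (see \cite{JR15,Martinez}, and Saunders \cite{Saunders} for $k=2$). By \cite[Theorem 2.3.8]{BGGmech}, $D(A^k)$ is a weighted skew algebroid, and it is Lie when $A$ is. These results produce a structure on $A^k$, but they do not single out $A^k$ among the graded bundles that carry one.

In this paper we turn (\ref{eqn:BGG}) into a characterisation. Every linearisation has a \emph{vertical differential} $\delta$, and so a weighted algebroid with structure vector field $Q$ has an invariant $[Q,\delta]$, which we call its \emph{torsion}. We say that the structure is \emph{non-degenerate} if it satisfies the analogue of (\ref{eqn:BGG}); this amounts to the invertibility of $k-1$ vector bundle maps over $M$. We prove the following.
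\begin{enumerate}
\item A graded bundle $F_k$ carrying a weighted Lie algebroid is isomorphic to some $\rA^k(\cG)$ if and only if it is non-degenerate and torsion-free, and $F_1$ is integrable. Without the last condition one obtains exactly the bundles $A^k$, and an equivalence with the category of Lie algebroids (Theorem \ref{theom:main}).
\item The prolongation need not start from a Lie algebroid. A structure of any degree $m$, degenerate or not, has torsion-free prolongations $F_k$ with $D(F_k)\simeq\cT^{D(F_m)}F_{k-1}$ for all $k>m$ if and only if it is torsion-free. Prolongation is right adjoint to truncation (Theorem \ref{theom:prolongation} and Corollary \ref{cor:iterate}).
\item The naive converse of (\ref{eqn:BGG}) is false. The non-degenerate structures with $F_1=A$ are classified by the sections of an explicit vector bundle, with $A^k$ as the zero section. For $k\geq2$ and $A\neq0$ this bundle vanishes only if $k=2$ and $A$ has rank one (Theorem \ref{theom:classification}).
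\item Up to a constant factor, (\ref{eqn:BGG}) is the only weighted skew algebroid structure on $D(\rA^k(\cG))$ that is natural in $\cG$ (Theorem \ref{theom:natural}).
\end{enumerate}

A different answer to the opening question is due to J\'o\'zwikowski \& Rotkiewicz \cite{JR18}, whose \emph{higher algebroids} are graded bundles $E$ with a relation between $\sT^kE_1$ and $\sT E$. Rotkiewicz \cite{Rot} constructed a map $\Theta^k:A^k\to E$, where $A=E_1$, and conjectured that it is a morphism of higher algebroids whenever $E$ is Lie. For $k=2$ he proved this, and he described all Lie higher algebroids of that order by $\mathcal{VB}$-algebroid morphisms into $\sT A$. We show that non-degenerate weighted Lie algebroids have a unique lifting property, which yields the conjecture for all $k$ (Theorem \ref{theom:initial}). We then extend his description to all orders (Theorem \ref{theom:structure}). Thus $A^k$ is terminal in the torsion-free part of one theory and initial in the other. We do not classify the degenerate weighted structures; already in degree two they include all left-symmetric algebras (Example \ref{exm:connection}).\smallskip

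\noindent\textbf{Remarks on related work.} The image of the linearisation functor is described in coordinates in \cite[Section 3.4]{BGG}, and that of the iterated functor by Bruce, Grabowski \& Rotkiewicz \cite{BGR}. Our Proposition \ref{prop:delta} is a variant of these results. Odd vector fields were used for a similar purpose by Vishnyakova \cite{Vishnyakova}. On $\sT\sT M$ the operator $\delta$ is the differential of the almost tangent structure, so Theorem \ref{theom:main} is a relative of the characterisation of tangent bundles by Crampin \& Thompson \cite{CT}. Burke \& MacAdam \cite{BM,MacAdam} encode the Jacobi identity by a flip on iterated prolongations, which should be compared with Proposition \ref{prop:jacobi}. The proof of Proposition \ref{prop:splitting} is a graded version of the method of Euler-like sections of Bursztyn, Lima \& Meinrenken \cite{BLM}.\smallskip

\noindent\textbf{Conventions.} All bundles have constant rank. A graded bundle of degree $k$ is allowed to have no coordinates of some of the weights $1,\dots,k$. Supermanifolds enter only as a language for exterior algebras, and $[\cdot,\cdot]$ is the graded commutator of derivations. We suppress the indices that number coordinates of equal weight.\smallskip

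\noindent\textbf{Arrangement of the paper.} Section \ref{sec:graded} fixes notation and introduces non-degeneracy. Torsion and the prolongation theorem are the subject of Section \ref{sec:torsion}. Section \ref{sec:reductions} contains the results on reductions of higher tangent bundles, and Section \ref{sec:higher} those on higher algebroids.

\section{Graded bundles and weighted algebroids}\label{sec:graded}
\subsection{Weighted algebroids as homological vector fields}
A graded bundle $F_k\to M$ has homogeneous local coordinates $(x,y_w)$, $1\leq w\leq k$, and the weight vector field $\Delta=\sum w\,y_w\,\pa/\pa y_w$. Forgetting the coordinates of weight greater than $m$ gives its \emph{truncation} $F_m$. Morphisms are the smooth maps that respect the weights.

A \emph{$\mathcal{GL}$-bundle} of degree $k$ is a vector bundle $D\to B$ in the category of graded bundles of degree $k-1$. On $\Pi D$ we use local coordinates
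\begin{equation*}
(\underbrace{x}_{(0,0)},\ \underbrace{y_w}_{(w,0)},\ \underbrace{\theta_u}_{(u-1,1)}),\qquad 1\leq w\leq k-1,\quad 1\leq u\leq k,
\end{equation*}
where the $\theta_u$ are odd. For bi-weight $(w,p)$ we call $w$ the \emph{weight} and $w+p$ the \emph{total weight}. Let $\Omega(D)$ be the algebra spanned by the homogeneous sections of $\bigwedge D^*$, whose elements we call forms; a \emph{function} is a form with $p=0$. We treat $\Omega(D)$ as a sheaf on $M$. Locally it consists of the polynomials in $y$ and $\theta$ with coefficients smooth in $x$. Derivations and morphisms are determined by their values on coordinates.

A \emph{weighted skew algebroid} is a $\mathcal{GL}$-bundle with an odd derivation $Q$ of $\Omega(D)$ of bi-weight $(0,1)$. It is a \emph{weighted Lie algebroid} if $Q^2=0$ (see \cite[Section 4.3]{BGG} and \cite{Vaintrob}), and it is \emph{almost Lie} if $Q^2$ vanishes on functions. A morphism is a morphism $\Phi$ of $\mathcal{GL}$-bundles with $Q\Phi^*=\Phi^*Q$. The forms of weight at most $m$ generate a $Q$-invariant subalgebra, which defines the \emph{truncation} $D_{\leq m}$. In particular, $A=D_{\leq0}$ is an ordinary algebroid over $M$.

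\subsection{Prolongations and core anchors}
Let $D\to B$ be a weighted Lie algebroid, and let $\pi:P\to B$ be a morphism of graded bundles over $M$ that locally forgets some homogeneous coordinates $z$. The \emph{prolongation} of $P$ with respect to $D$ is the pull-back Lie algebroid \cite{HM}
\begin{equation*}
\cT^DP=\{(d,v)\in D\times\sT P:\ \rho(d)=\sT\pi(v)\}\longrightarrow P,
\end{equation*}
where $\rho$ is the anchor. It is a weighted Lie algebroid, and its coordinates are those of $D$ together with $z$ and $Qz$. Hence a morphism $D'\to\cT^DP$ is the same as a morphism $D'\to D$ together with a homogeneous lift of its base map to $P$. Moreover, $\cT^{\cT^DP}P'=\cT^DP'$ for a further fibration $P'\to P$.

In any weighted skew algebroid of degree $k$ we have
\begin{equation}\label{eqn:core}
Qy_w=\pa_w(x)\,\theta_{w+1}+(\textnormal{terms linear in }\theta_1,\dots,\theta_w),\qquad 1\leq w\leq k-1,
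\end{equation}
where the coefficients in the bracket have positive weight. If $J$ is the ideal of forms of positive total weight, then the matrices $\pa_w$ describe the $C^\infty(M)$-linear map induced by $Q$ on $J/J^2$. Thus they define vector bundle maps over $M$, which are intertwined by morphisms.

\begin{definition}
The maps $\pa_1,\dots,\pa_{k-1}$ are the \emph{core anchors} of $D$. We call $D$ \emph{non-degenerate} if they are all invertible.
\end{definition}

\begin{proposition}\label{prop:nondegenerate}
A weighted Lie algebroid $D\to B$ with $D_{\leq0}=A$ is non-degenerate if and only if the canonical morphism $D\to\cT^AB$ is an isomorphism. In this case the contraction $e$ with the section $(0,\Delta_B)$ vanishes on $\Omega(A)$, and
\begin{equation}\label{eqn:euler}
(Qe+eQ)\,\alpha=w\,\alpha\qquad\textnormal{for all forms $\alpha$ of weight $w$}.
\end{equation}
\end{proposition}
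\begin{proof}
The morphism covers the identity of $B$ and is an isomorphism if and only if $(\theta_1,Qy_1,\dots,Qy_{k-1})$ are fibre coordinates on $D$. By (\ref{eqn:core}), their matrix with respect to $(\theta_1,\dots,\theta_k)$ is block triangular with blocks $\id,\pa_1,\dots,\pa_{k-1}$, and it is block diagonal along $M$. This proves the first claim. We have $e\theta_1=0$ and $eQy_w=w\,y_w$, so (\ref{eqn:euler}) holds on the coordinates $x,\theta_1,y_w,Qy_w$, and therefore everywhere.
\end{proof}

\section{Linearisations and torsion}\label{sec:torsion}
\subsection{The vertical differential}
Let $\Omega(VF_k)$ be the algebra of polynomial differential forms along the fibres of $F_k\to M$, and let $\delta$ be the fibrewise de Rham differential. This algebra has coordinates $x$, $y_w$ and $\theta_w=\delta y_w$ for $1\leq w\leq k$, and we give $\theta_w$ the bi-weight $(w-1,1)$. The \emph{linearisation} $D(F_k)\to F_{k-1}$ of \cite{BGG} is the $\mathcal{GL}$-bundle of degree $k$ for which $\Omega(D(F_k))\subset\Omega(VF_k)$ consists of the forms that do not involve $y_k$. For a morphism $\phi$ of graded bundles of degree $k$, the map $(D\phi)^*$ is the pull-back of fibrewise forms. Note that $D(F_k)_{\leq m-1}=D(F_m)$ and $D(F_1)=F_1$.

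The differential $\delta$ preserves $\Omega(D(F_k))$ and has bi-weight $(-1,1)$. Let $\ri$ be the contraction with $\Delta$ in $\Omega(VF_k)$, so that $\ri\theta_w=w\,y_w$. Cartan's formula reads
\begin{equation}\label{eqn:cartan}
(\delta\ri+\ri\delta)\,\alpha=n\,\alpha\qquad\textnormal{for all forms $\alpha$ of total weight $n$}.
\end{equation}
The \emph{holonomic embedding} $\iota:F_k\to D(F_k)$ covers the projection to $F_{k-1}$ and pulls back a one-form $\alpha$, seen as a fibrewise linear function, to $\ri\alpha$. Its image, the set of \emph{holonomic vectors}, is given by $\theta_w=w\,y_w$ for $w<k$. We have $D\phi\circ\iota=\iota\circ\phi$.

\begin{proposition}\label{prop:delta}\leavevmode
\begin{enumerate}
\item A morphism of $\mathcal{GL}$-bundles $\Phi:D(F_k)\to D(F'_k)$ with $\delta\Phi^*=\Phi^*\delta$ equals $D\phi$ for exactly one morphism $\phi:F_k\to F'_k$.
\item Let $D$ be a $\mathcal{GL}$-bundle of degree $k$ with an odd derivation $\delta$ of bi-weight $(-1,1)$. Suppose that $\delta^2=0$ and that locally the fibre coordinates can be chosen with $\theta_w=\delta y_w$ for $w<k$. Then $(D,\delta)\simeq(D(F_k),\delta)$ for a graded bundle $F_k$.
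\end{enumerate}
\end{proposition}
\begin{proof}
In 1., uniqueness follows from the injectivity of $\iota$, so we may work locally. Put $\phi^*x'=\Phi^*x'$ and $\phi^*y'_w=\frac1w\,\ri\,\Phi^*\theta'_w$ for $w\leq k$. As $\Phi^*\theta'_w$ is $\delta$-closed, (\ref{eqn:cartan}) gives $\delta\phi^*y'_w=\Phi^*\theta'_w$. For $w<k$ it also gives $\phi^*y'_w=\frac1w\,\ri\delta\Phi^*y'_w=\Phi^*y'_w$. Hence $D\phi=\Phi$.

In 2., let $\eta$ denote the remaining fibre coordinates, of bi-weight $(k-1,1)$. There are no negative weights, so $\delta x=0$. Thus $\delta$ is the fibrewise differential on the subalgebra generated by $x,y_w,\theta_w$ with $w<k$. The form $\delta\eta$ has weight $k-2$ and so lies in this subalgebra. It is closed and of total weight $k$. By (\ref{eqn:cartan}),
\begin{equation}\label{eqn:correction}
\theta_k=\eta-\tfrac1k\,\ri\,\delta\eta
\end{equation}
is closed. The correction does not involve $\eta$, so we may use $\theta_k$ as coordinates. Therefore $(D,\delta)$ is locally a linearisation. By 1.\ the transition maps are linearisations of unique isomorphisms of graded bundles. These satisfy the cocycle condition and define $F_k$.
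\end{proof}

\subsection{The torsion of a weighted algebroid}
\begin{definition}
Let $F_k$ carry a weighted skew algebroid, that is, let $(D(F_k),Q)$ be one. Its \emph{torsion} is the derivation
\begin{equation*}
\Tor=[Q,\delta]=Q\delta+\delta Q.
\end{equation*}
A \emph{morphism} of such structures is a morphism $\phi$ of graded bundles for which $D\phi$ is a morphism of algebroids. We write $\cW_k$ for the category of graded bundles of degree $k$ carrying a torsion-free weighted Lie algebroid.
\end{definition}

Morphisms intertwine the torsions, and truncation is a functor $\cW_{k+1}\to\cW_k$. As $\delta=0$ on $\Omega(D(F_1))$, the category $\cW_1$ is that of all Lie algebroids.

\begin{example}\label{exm:connection}
Regard a Lie algebroid $A$, with structure functions $C^c_{ab}$, as a graded bundle of degree two with no coordinates of weight two. Its linearisation is $A\times_MA$. A weighted Lie algebroid structure extending that of $A$ is given by
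\begin{equation*}
Q\theta^c=-\tfrac12C^c_{ab}\theta^a\theta^b,\qquad Qy^c=-\Gamma^c_{ab}\theta^ay^b,
\end{equation*}
where $\Gamma$ is a flat $A$-connection on $A$. The torsion vanishes on $x$ and $\theta$, while
$\Tor(y^c)=\frac12(\Gamma^c_{ab}-\Gamma^c_{ba}-C^c_{ab})\theta^a\theta^b$. This explains the name. Over a point, the torsion-free structures of this type are the left-symmetric algebras.
\end{example}

\begin{example}\label{exm:tangent}
On $\sT^kN$ we use the Taylor coefficients $q_0,\dots,q_k$ of a curve $q(t)$ as coordinates. The identification $D(\sT^kN)\simeq\sT\sT^{k-1}N$ of \cite{BGG,BGGmech} is $\theta_w=\rd q_{w-1}$, and $Q=\rd$. Thus $Qq_w=\theta_{w+1}$ and $Q\theta_w=0$. Both $Q\delta$ and $\delta Q$ vanish on all coordinates and $\pa_w=\id$, so $\sT^kN$ is torsion-free and non-degenerate.
\end{example}

\begin{example}
Any sequence of linear maps $\pa_w:V_{w+1}\to V_w$ makes $V_1\times\dots\times V_k$ an object of $\cW_k$, via $Qy_w=\pa_w\theta_{w+1}$ and $Q\theta_w=0$. So the vanishing of the torsion puts no restriction on the ranks of the core anchors.
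\end{example}

\subsection{The prolongation theorem}
\begin{theorem}\label{theom:prolongation}
For every $F_k\in\cW_k$ there is a canonical object $F_k^+\in\cW_{k+1}$, with truncation $F_k$, such that
\begin{equation*}
D(F_k^+)=\cT^{D(F_k)}F_k
\end{equation*}
as weighted Lie algebroids. It has the following properties.
\begin{enumerate}
\item For every $F'_{k+1}\in\cW_{k+1}$, each morphism $F'_k\to F_k$ is the truncation of exactly one morphism $F'_{k+1}\to F_k^+$.
\item The morphism $F'_{k+1}\to(F'_k)^+$ that truncates to the identity is an isomorphism if and only if the core anchor $\pa_k$ of $F'_{k+1}$ is invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
The prolongation $\cT^{D(F_k)}F_k$ is a weighted Lie algebroid of degree $k+1$. It projects to $D(F_k)\times_{F_{k-1}}F_k=VF_k$, so its algebra of forms contains $\Omega(VF_k)$. Locally this algebra is obtained from $\Omega(VF_k)$ by adjoining the coordinates $\eta=Qy_k$. Extend $\delta$ from $\Omega(VF_k)$ by
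\begin{equation}\label{eqn:extension}
\delta\eta=-Q\theta_k.
\end{equation}
Then $[Q,\delta]$ vanishes on $\Omega(D(F_k))$ by hypothesis, on $y_k$ by (\ref{eqn:extension}), and on $\eta$ because $Q\eta=0$ and $Q^2\theta_k=0$. Hence $[Q,\delta]=0$. This condition forces (\ref{eqn:extension}), so the local extensions glue. The derivation $\delta^2$ vanishes on $\Omega(VF_k)$ and commutes with $Q$, so it vanishes on $\eta$ too. Now Proposition \ref{prop:delta} provides a graded bundle $F_k^+$ of degree $k+1$ with the required linearisation. By construction it is torsion-free and truncates to $F_k$.

To establish 1., let $\phi:F'_k\to F_k$ be a morphism. The composite $D(F'_{k+1})\to D(F'_k)\to D(F_k)$ and the lift $\phi$ of its base map define a morphism of weighted Lie algebroids $\Phi:D(F'_{k+1})\to\cT^{D(F_k)}F_k$. The linearisation of any morphism with truncation $\phi$ has the same two components, and so equals $\Phi$. On $\Omega(VF_k)$ the map $\Phi^*$ is the pull-back by $\phi$, so it commutes with $\delta$ there. As $F'_{k+1}$ is torsion-free, we also have
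\begin{equation*}
\delta\Phi^*\eta=\delta Q\phi^*y_k=-Q\delta\phi^*y_k=-Q\Phi^*\theta_k=\Phi^*\delta\eta.
\end{equation*}
By Proposition \ref{prop:delta}, $\Phi$ is the linearisation of a unique morphism, and its truncation is $\phi$.

If $\phi=\id$, then $\Phi^*$ fixes all coordinates except $\eta$, which it sends to $\pa_k\theta_{k+1}+\cdots$ as in (\ref{eqn:core}). This establishes 2.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $F_m$ carry a weighted Lie algebroid and let $k>m$. Then $F_m$ is the truncation of an object of $\cW_k$ if and only if it is torsion-free. The $(k-m)$-fold iterate $F_k$ of $F\mapsto F^+$ is then such an object, and $D(F_k)=\cT^{D(F_m)}F_{k-1}$. It defines a fully faithful right adjoint of the truncation $\cW_k\to\cW_m$, whose essential image consists of the objects with $\pa_m,\dots,\pa_{k-1}$ invertible.
\end{corollary}
\begin{proof}
A truncation of a torsion-free structure is torsion-free. The converse, the formula and the adjunction follow by iterating Theorem \ref{theom:prolongation} and using $\cT^{\cT^DP}P'=\cT^DP'$. The adjoint is fully faithful because $F_k$ truncates to $F_m$. Each step adds an invertible core anchor and leaves the lower ones unchanged. Conversely, if $\pa_m,\dots,\pa_{k-1}$ are invertible for $F'_k\in\cW_k$, then $F'_{j+1}\simeq(F'_j)^+$ for $m\leq j<k$.
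\end{proof}

For a Lie algebroid $A$ we put $A^1=A$ and $A^{k+1}=(A^k)^+$. Taking holonomic vectors in $\cT^{D(A^k)}A^k$ gives
\begin{equation*}
A^{k+1}\simeq\{v\in\sT_aA^k:\ a\in A^k,\ \sT\pi(v)=\rho(\iota(a))\},
\end{equation*}
where $\pi:A^k\to A^{k-1}$ is the projection and $A^0=M$. Under this identification $\rho\circ\iota:A^{k+1}\to\sT A^k$ is the inclusion. This is the usual recursion for jets of admissible curves, so the graded bundle $A^k$ is the one of \cite{JR15,Martinez}.

\begin{example}
For $A^2$, equations (\ref{eqn:correction}) and (\ref{eqn:extension}) give $\theta_2^c=Qy^c-\frac12C^c_{ab}y^a\theta_1^b$. Thus the isomorphism $D(A^2)\simeq\cT^AA$ depends on the bracket of $A$, although the two $\mathcal{GL}$-bundles depend only on the anchor.
\end{example}

\section{Reductions of higher tangent bundles}\label{sec:reductions}
\subsection{The characterisation}
Let $\cG\rightrightarrows M$ be a Lie groupoid with source fibres $\cG_x$. The fibre of $\rA^k(\cG)$ over $x$ consists of the $k$-jets of curves in $\cG_x$ that start at the unit. Right translation defines morphisms of graded bundles
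\begin{equation*}
r_x:\sT^k\cG_x\to\rA^k(\cG),\qquad j^k_0\,g(t)\mapsto j^k_0\big(g(t)\,g(0)^{-1}\big),
\end{equation*}
which cover the target map and are bijective on fibres. In \cite[Section 5.3]{BGG} the weighted Lie algebroid $D(\rA^k(\cG))$ is obtained by reduction of the tangent algebroids $\sT\sT^{k-1}\cG_x$, its sections being the invariant vector fields. In other words, it is the structure for which all the maps $Dr_x$ are Lie algebroid morphisms. These maps are bijective on fibres and jointly surjective, so a form on $D(\rA^k(\cG))$ vanishes if all its pull-backs do.

\begin{theorem}\label{theom:main}
Let $F_k$ carry a weighted Lie algebroid and let $A=F_1$.
\begin{enumerate}
\item If $F_k$ is torsion-free, then exactly one morphism $F_k\to A^k$ induces the identity on $A$.
\item $F_k\simeq A^k$ if and only if $F_k$ is torsion-free and non-degenerate. The functor $A\mapsto A^k$ is an equivalence from the category of Lie algebroids to the category of such structures.
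\item $\rA^k(\cG)\simeq\rA(\cG)^k$ canonically. The bundle $F_k$ is isomorphic to $\rA^k(\cG)$ for some Lie groupoid $\cG$ if and only if it is torsion-free and non-degenerate, and $A$ is integrable.
\end{enumerate}
\end{theorem}
\begin{proof}
For $k=1$ there is nothing to prove. Otherwise 1.\ and 2.\ are the case $m=1$ of Corollary \ref{cor:iterate}. The maps $r_x$ intertwine the torsions and the core anchors. By Example \ref{exm:tangent}, $\rA^k(\cG)$ is therefore torsion-free and non-degenerate. Its truncation to degree one is $\rA(\cG)$, so 3.\ follows from 1.\ and 2.
\end{proof}

The integrability of $A$ is decided by the criterion of Crainic \& Fernandes \cite{CF}. The next statement shows that, for $k\geq2$, ``Lie'' can be weakened to ``almost Lie'' in the characterisations 2.\ and 3.

\begin{proposition}\label{prop:jacobi}
Let $k\geq2$. A torsion-free, non-degenerate, almost Lie weighted algebroid carried by $F_k$ is Lie.
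\end{proposition}
\begin{proof}
The derivation $Q^2$ commutes with $Q$ and $\delta$, and vanishes on functions. Hence it vanishes on $\theta_1=\delta y_1$ and on all $Qy_w$. By (\ref{eqn:core}) these are fibre coordinates.
\end{proof}

In particular, if $A$ is almost Lie but not Lie and $k\geq2$, then no identification of the almost Lie algebroid $\cT^AA^{k-1}$ with a linearisation is torsion-free.

\subsection{Non-degenerate structures with torsion}
By Proposition \ref{prop:nondegenerate}, the non-degenerate structures are those with $D(F_k)\simeq\cT^{F_1}F_{k-1}$. We now find all of them. Fix a Lie algebroid $A$ of rank $r$, and let $H_k(A)$ be the group of automorphisms $g$ of the $\mathcal{GL}$-bundle $D(A^k)$ with $g\circ\iota=\iota$. For $g\in H_k(A)$, the derivation $Q_g=g^*Q(g^*)^{-1}$ is another non-degenerate weighted Lie algebroid carried by $A^k$.

\begin{theorem}\label{theom:classification}\leavevmode
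\begin{enumerate}
\item Let $F_k$ carry a non-degenerate weighted Lie algebroid with $F_1=A$. There is exactly one pair consisting of an element $g\in H_k(A)$ and an isomorphism $F_k\to(A^k,Q_g)$ inducing the identity on $A$. The torsion of $F_k$ vanishes if and only if $g=\id$.
\item The map $g\mapsto g-\id$ identifies $H_k(A)$ with the space of sections of a vector bundle over $M$ of rank $r(d_1+\dots+d_k)$, where
\begin{equation}\label{eqn:count}
\sum_{w\geq1}d_wt^w=1+\Big(\frac{rt}{1-t}-1\Big)\prod_{j\geq1}(1-t^j)^{-r}.
\end{equation}
This rank is zero if and only if $k=1$, $r=0$ or $(k,r)=(2,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose coordinates $(x,u_1)$ on $A$, with $u_1=y_1$ linear, and define functions on $F_k$ by
\begin{equation*}
u_{w+1}=\ri\,Qu_w,\qquad 1\leq w<k.
\end{equation*}
By (\ref{eqn:core}) and induction, $u_w$ is the sum of $w!\,\pa_1\cdots\pa_{w-1}y_w$ and a polynomial in coordinates of lower weight. So $(x,u_1,\dots,u_k)$ are homogeneous coordinates on $F_k$. By Proposition \ref{prop:nondegenerate}, $(x,u_w,\theta_1,Qu_w)$ with $w<k$ are coordinates on $D(F_k)$. In these coordinates $Q$ depends only on $A$, and $\iota$ is given by $\theta_1=u_1$ and $Qu_w=u_{w+1}$. The same applies to $A^k$.

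Consider pairs $(\phi,\Phi)$, where $\phi:F_k\to A^k$ is an isomorphism of graded bundles and $\Phi:D(F_k)\to(D(A^k),Q)$ is an isomorphism of weighted Lie algebroids. We require that both induce the identity on $A$ and that $\Phi\circ\iota=\iota\circ\phi$. Matching the coordinates above gives such a pair locally. For any such pair the base map of $\Phi$ is the truncation of $\phi$, and so
\begin{equation*}
\phi^*u_{w+1}=\ri\,\Phi^*Qu_w=\ri\,Q\phi^*u_w.
\end{equation*}
By induction the pair matches the coordinates. Thus it is locally unique, and hence exists globally. Pairs $(\phi,\Phi)$ correspond to the pairs $(g,\phi)$ of the statement through $\Phi=g\circ D\phi$. By Theorem \ref{theom:main}, $F_k$ is torsion-free if and only if there is a pair with $g=\id$. This establishes 1.

An element $g\in H_k(A)$ covers the identity of $A^{k-1}$. Locally $g^*\theta_w=\theta_w+\beta_w$, where each of the $r$ components of $\beta_w$ is a one-form of total weight $w$, and the condition $g\circ\iota=\iota$ reads $\ri\beta_w=0$. Such a $\beta_w$ does not involve $\theta_w$, because no other term of $\beta_w$ contributes $y_w$ to $\ri\beta_w$. So every choice of the $\beta_w$ defines an invertible map $g$.

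Let $d_w$ be the dimension of the kernel of $\ri$ on one-forms of total weight $w\leq k$, on one fibre. Up to order $k$, the generating function of the polynomials on the fibre is $\prod(1-t^j)^{-r}$, and that of the one-forms is $rt/(1-t)$ times this product. By (\ref{eqn:cartan}), $\ri$ maps the one-forms onto the polynomials of positive weight, which gives (\ref{eqn:count}). In particular $d_1=0$ and $d_2=r(r-1)/2$. Finally, $d_3>0$ for $r\geq1$, because $\ri(y_1\theta_2-2y_2\theta_1)=0$. This establishes 2.
\end{proof}

\begin{example}
For $k=2$ we have $\beta_2^c=b^c_{ab}(x)\,y^a\theta_1^b$ with $b^c_{ab}=-b^c_{ba}$. So the non-degenerate structures of degree two over $A$ are classified by the sections of $\bigwedge^2A^*\otimes A$. All of them satisfy $D(F_2)\simeq\cT^AA$, but only the zero section can come from a Lie groupoid.
\end{example}

\subsection{Functorial properties}
We now show that the structure (\ref{eqn:BGG}) is forced by naturality, with no assumption on the torsion, the core anchors or the Jacobi identity. The proof uses the homogeneity argument that is standard for natural operators \cite{KMS}.

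\begin{theorem}\label{theom:natural}
Fix $k\geq1$. Suppose that each Lie groupoid $\cG$ is assigned a weighted skew algebroid $Q'$ on $D(\rA^k(\cG))$, in such a way that groupoid morphisms induce algebroid morphisms. Then $Q'=\lambda Q$ for a constant $\lambda$ independent of $\cG$.
\end{theorem}
\begin{proof}
Pair groupoids give a structure $Q'$ on $\sT\sT^{k-1}N$ for every manifold $N$, natural under all smooth maps. Take $N=\R$ and $0\leq j<k$. The pull-back by the homothety $q\mapsto cq$ multiplies the forms $Q'q_j$ and $Q'\rd q_j$ by $c$. Letting $c\to0$, we see that the one-form $Q'q_j$ has constant coefficients and that the two-form $Q'\rd q_j$ is zero. As $Q'$ preserves the weight, $Q'q_j=\lambda_j\rd q_j$.

For a function $f$ on any $N$, let $f_j$ be the $j$-th Taylor coefficient of $f(q(t))$. Naturality under $f:N\to\R$ gives $Q'f_j=\lambda_j\rd f_j$ and $Q'\rd f_j=0$. For $f=q^2$ on $\R$ the first equation becomes
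\begin{equation*}
\sum_{i=0}^j\lambda_i\,q_{j-i}\,\rd q_i=\lambda_j\sum_{i=0}^jq_{j-i}\,\rd q_i,
\end{equation*}
so all the $\lambda_j$ are equal to one number $\lambda$. Hence $Q'=\lambda\rd$ for every pair groupoid.

For a general $\cG$, the map $r_x$ is induced by the groupoid morphism $\cG_x\times\cG_x\to\cG$, $(g,h)\mapsto gh^{-1}$. Therefore $(Dr_x)^*(Q'-\lambda Q)=0$ for all $x$, and so $Q'=\lambda Q$.
\end{proof}

\section{Relation to higher algebroids}\label{sec:higher}
\subsection{Lie higher algebroids as actions}
Let $D\to B$ be a weighted Lie algebroid, with $B$ a graded bundle over $M$. An \emph{action} of $D$ on a graded bundle $E\to M$ consists of a morphism $\mu:E\to B$ over $\id_M$ and a weighted Lie algebroid structure on $\mu^*D$ for which the projection $p:\mu^*D\to D$ is a morphism (cf.\ \cite{HM}). We denote this algebroid by $D\ltimes E$. Equivalently, an action is a morphism $p:D'\to D$ of weighted Lie algebroids that is \emph{fibrewise bijective} as a vector bundle map and is the identity in weight zero. It is determined by $\mu$ and the anchor $\mu^*D\to\sT E$. The graph of this anchor is a subalgebroid of $D\times\sT E$, and in this way actions correspond to homogeneous Lie algebroid comorphisms from $D$ to $\sT E$.

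For a Lie algebroid $A$, the bundle $\sT^kA\to\sT^kM$ is a weighted Lie algebroid \cite[Section 4.3]{BGG}. Its homological vector field is obtained by substituting Taylor polynomials in $t$ for the coordinates in that of $A$, modulo $t^{k+1}$. It acts on $A^k$ by admissible variations \cite{JR15,JR18}. In coordinates, let $(x(t),a(t))$ be an admissible curve and $b(t)$ a curve in $A$ over $x(t)$. Then $b$ varies $x$ by $\rho(b)$ and $a$ by $\dot b+C(a,b)$. For the Taylor coefficients this means that
\begin{equation*}
Qa_j=(j+1)\,b_{j+1}+(\textnormal{terms linear in }b_0,\dots,b_j),\qquad0\leq j<k.
\end{equation*}
So $\sT^kA\ltimes A^k$ is non-degenerate, and Proposition \ref{prop:nondegenerate} gives
\begin{equation}\label{eqn:bridge}
\sT^kA\ltimes A^k\simeq\cT^AA^k=D(A^{k+1}).
\end{equation}
In the language of actions, the definition of \cite{JR18} takes the following form.

\begin{definition}
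A \emph{Lie higher algebroid} of order $k$ over a Lie algebroid $A$ is a graded bundle $E$ of degree $k$ with $E_1=A$, together with an action of $\sT^kA$ such that $(\sT^kA\ltimes E)_{\leq1}=\sT A\ltimes A$. A \emph{morphism} over a Lie algebroid morphism $f:A\to A'$ is a morphism of graded bundles $\Theta:E\to E'$, with truncation $f$, such that $\sT^kf\times\Theta$ restricts to a morphism $\sT^kA\ltimes E\to\sT^kA'\ltimes E'$.
\end{definition}

The graph of the action is the relation $\kappa^k\subset\sT^kA\times\sT E$ of \cite{JR18}.

\subsection{The conjecture of Rotkiewicz}
\begin{proposition}\label{prop:lifting}
Let $R\to P$ be a non-degenerate weighted Lie algebroid and let $D$ act on $E$. For every morphism of weighted Lie algebroids $\Psi:R\to D$ there is exactly one such morphism $\Psi':R\to D\ltimes E$ with $p\circ\Psi'=\Psi$.
\end{proposition}
\begin{proof}
As we prove uniqueness too, we may work locally in the coordinates of weight zero. Let $\psi$ be the base map of $\Psi$. Let $\theta^I$ be homogeneous fibre coordinates on $D$, of weights $w_I$; they are also fibre coordinates on $D\ltimes E$. For functions on $E$ we have $Qf=\sum X_I(f)\,\theta^I$, where the vector field $X_I$ lowers the weight by $w_I$. Put $\alpha^I=\Psi^*\theta^I$, and let $e$ be the contraction on $\Omega(R)$ from Proposition \ref{prop:nondegenerate}. Note that $e\alpha^I=0$ if $w_I=0$.

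A lift of $\Psi$ as a morphism of $\mathcal{GL}$-bundles is the same as a morphism $\Theta:P\to E$ with $\mu\circ\Theta=\psi$. If the lift intertwines $Q$, then applying $e$ to $Q\Theta^*f=\Psi'^*Qf$ gives
\begin{equation}\label{eqn:recursion}
w\,\Theta^*f=\sum_{w_I>0}\Theta^*(X_If)\,e\alpha^I
\end{equation}
for every function $f$ of weight $w$. The right-hand side involves only functions of lower weight. Together with $\Theta^*x=\psi^*x$, this proves uniqueness.

Conversely, define $\Theta$ by $\Theta^*x=\psi^*x$ and by imposing (\ref{eqn:recursion}) on the coordinates of positive weight, inductively. Both sides of (\ref{eqn:recursion}) are derivations along $\Theta$ that vanish in weight zero, so the equation holds for all homogeneous $f$. Let $h$ be a homogeneous function on the base of $D$. As $p$ and $\Psi$ are morphisms, $\Theta^*\mu^*h$ and $\psi^*h$ both obey the recursion (\ref{eqn:recursion}) written for the anchor of $D$. Hence $\mu\circ\Theta=\psi$, and $\Theta$ defines a lift $\Psi'$.

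It remains to show that $K=Q\Psi'^*-\Psi'^*Q$ vanishes. It is an odd derivation along $\Psi'$ with $QK=-KQ$. It vanishes on $p^*\Omega(D)$, and so on the $\theta^I$ and on functions of weight zero. Moreover, (\ref{eqn:recursion}) says that $eKf=0$ for all functions $f$. Let $f$ have weight $w>0$, and assume that $K$ vanishes on functions of lower weight. Then
\begin{equation*}
KQf=\sum_{w_I=0}K(X_If)\,\alpha^I,
\end{equation*}
and $e$ annihilates both factors of each term. By (\ref{eqn:euler}),
\begin{equation*}
w\,Kf=QeKf+eQKf=-eKQf=0.
\end{equation*}
By induction, $K=0$.
\end{proof}

\begin{theorem}\label{theom:initial}
Let $E$ be a Lie higher algebroid of order $k$ over $A'$. For every Lie algebroid morphism $f:A\to A'$ there is exactly one morphism of higher algebroids $A^k\to E$ over $f$. That is, $A\mapsto A^k$ is left adjoint to $E\mapsto E_1$.
\end{theorem}
\begin{proof}
By (\ref{eqn:bridge}) we may apply Proposition \ref{prop:lifting} to the composite $\sT^kA\ltimes A^k\to\sT^kA\to\sT^kA'$. We obtain a unique morphism $\Theta:A^k\to E$ such that $\sT^kf\times\Theta$ is a morphism of the action algebroids. Its truncation solves the same problem for $k=1$. So does $f$, because the tangent map of a Lie algebroid morphism respects the relations $\kappa^1$ \cite[Section 2]{JR18}. By uniqueness the truncation of $\Theta$ is $f$.
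\end{proof}

\begin{corollary}
For every Lie higher algebroid $E$ of any order $k$, the map $\Theta^k:A^k\to E$ of \cite{Rot} is a morphism of higher algebroids.
\end{corollary}
\begin{proof}
In \cite[Section 3]{Rot}, $\Theta^k$ is obtained by applying a linearisation functor to $\kappa^k$ and restricting to holonomic vectors. Thus it is natural under morphisms of higher algebroids over $\id_A$. For $E=A^k$ it is the identity, since the variation generated by $b(t)=t\,a(t)$ is the weight vector field. By naturality, the morphism $A^k\to E$ over $\id_A$ given by Theorem \ref{theom:initial} coincides with $\Theta^k$.
\end{proof}

\subsection{The structure of Lie higher algebroids}
Let $D$ be a weighted Lie algebroid and let $I\subset\Omega(D)$ be the ideal generated by the forms of weight one. It is $Q$-invariant, so setting the coordinates of weight one to zero defines a weighted Lie subalgebroid $D^{[1]}$. We use the same notation $E^{[1]}$ for graded bundles.

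Suppose that $\pa_1$ is invertible. Then $L=D_{\leq1}$ is non-degenerate and has the contraction $e_L$ of Proposition \ref{prop:nondegenerate}. We call a derivation $e$ of $\Omega(D)$ of bi-weight $(0,-1)$ \emph{adapted} if it extends $e_L$ and takes values in $I$. Locally, one is obtained by putting $e=0$ on the coordinates of weight at least two. A partition of unity on $M$ then gives a global one.

\begin{proposition}\label{prop:splitting}
Let $\pa_1$ be invertible and $A=D_{\leq0}$. An adapted derivation $e$ determines an isomorphism of weighted Lie algebroids
\begin{equation*}
D\simeq D^{[1]}\times_AL,
\end{equation*}
which induces the identity on $D^{[1]}$ and on $L$. Let $p:D'\to D$ be a fibrewise bijective morphism that is the identity in weights at most one. Then $e$ pulls back to an adapted derivation on $D'$, and $p=p^{[1]}\times\id_L$ in the resulting splittings.
\end{proposition}
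\begin{proof}
The derivation $Y=[Q,e]$ preserves the bi-weight, commutes with $Q$ and takes values in $I$. By (\ref{eqn:euler}) it is zero in weight zero and the identity in weight one. Hence it acts on $I^m/I^{m+1}$ as multiplication by $m$. In each weight this filtration is finite, so $Y$ is bijective on $I$ and
\begin{equation*}
\Omega(D)=\ker Y\oplus I.
\end{equation*}
Thus $\ker Y$ is a bi-graded $Q$-invariant subalgebra, which contains $\Omega(A)$ and maps isomorphically onto $\Omega(D^{[1]})$. The component in $\ker Y$ of a coordinate of weight $w\geq2$ differs from that coordinate by an element of $I$, and so by a polynomial in coordinates of lower weight. These components and the coordinates of $L$ therefore form a coordinate system. It follows that $\Omega(D)=\ker Y\otimes_{\Omega(A)}\Omega(L)$, which is the splitting.

As $p$ is fibrewise bijective, there is a unique derivation $e'$ of bi-weight $(0,-1)$ with $e'p^*=p^*e$. Its values on fibre coordinates show that it is adapted. Then $Y'p^*=p^*Y$, so $p^*$ maps $\ker Y$ to $\ker Y'$. It is also the identity on $\Omega(L)$, which proves the last claim.
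\end{proof}

Let $S^kA=(\sT^kA)^{[1]}$ be the weighted Lie algebroid of $k$-jets of curves in $A$ whose first derivative vanishes.

\begin{theorem}\label{theom:structure}
Let $A$ be a Lie algebroid and $k\geq2$. The functor $E\mapsto E^{[1]}$ is an equivalence between
\begin{enumerate}
\item the category of Lie higher algebroids of order $k$ over $A$, with the morphisms over $\id_A$;
\item the category of actions of $S^kA$ on graded bundles of degree $k$ that have no coordinates of weight one, with the equivariant morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $L=\sT A\ltimes A$ and $Z=\sT^kA\times_{\sT A}L$. The latter is a weighted Lie algebroid whose coordinates are those of $L$ together with the coordinates of $\sT^kA$ of weight at least two. We have $Z_{\leq1}=L$ and $Z^{[1]}=S^kA$, and the projection $Z\to\sT^kA$ is fibrewise bijective.

By definition, a Lie higher algebroid over $A$ is thus the same as a fibrewise bijective morphism $D'\to Z$ that is the identity in weights at most one, where the base $E$ of $D'$ has degree $k$. The morphisms over $\id_A$ are the morphisms $D'_1\to D'_2$ over $Z$. These are again fibrewise bijective and the identity in weights at most one. The restriction $D'^{[1]}\to S^kA$ is an action on $E^{[1]}$, and this defines the functor.

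As $L$ is non-degenerate, we may fix an adapted derivation on $Z$ and so an isomorphism $Z\simeq S^kA\times_AL$. Given an action of $S^kA$ on $N$ as in 2., the morphism
\begin{equation*}
(S^kA\ltimes N)\times_AL\longrightarrow S^kA\times_AL\simeq Z
\end{equation*}
is fibrewise bijective and the identity in weights at most one. It makes $N\times_MA$ a Lie higher algebroid, functorially in $N$, and restriction gives back the action on $N$.

Conversely, pull the adapted derivation back to each $D'\to Z$. Proposition \ref{prop:splitting} gives an isomorphism $D'\simeq D'^{[1]}\times_AL$ over $Z$. The same proposition, applied to the morphisms $D'_1\to D'_2$ over $Z$, shows that this isomorphism is natural. So the two functors are quasi-inverse.
\end{proof}

\begin{example}
For $k=2$ the algebroid $S^2A$ is $\sT A$ with its weight doubled, and $N$ is a vector bundle $C$. So $S^2A\ltimes N$ is a $\mathcal{VB}$-algebroid over $C$ with a morphism to $\sT A$ that is the identity on the side $A$ and on the core. We recover the main theorem of \cite{Rot} in its $\mathcal{VB}$-algebroid form.
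\end{example}

\begin{corollary}
The category of Lie higher algebroids of order three over $A$ is equivalent to the product of two copies of the category of those of order two over $A$.
\end{corollary}
\begin{proof}
The algebroid $S^3A\ltimes N$ has coordinates of weights $0$, $2$ and $3$ only. A form of weight $2$ or $3$ is therefore linear over $\Omega(A)$ in the coordinates of that weight. This applies to the changes of coordinates, to $Q$ and to morphisms. Hence $S^3A=\sT A\times_A\sT A$, the bundle $N$ is a product $C_2\times_MC_3$ of vector bundles, and the action is a pair of independent linear actions of $\sT A$. Now apply Theorem \ref{theom:structure} for $k=3$ and for $k=2$.
\end{proof}

\begin{remark}
For $k\geq4$, products of coordinates of weight two appear. The actions in Theorem \ref{theom:structure} are then non-linear in general, and weighted Lie algebroids take the place of $\mathcal{VB}$-algebroids.
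\end{remark}

\end{document}
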